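\documentclass[11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title[Mesoscopic triangulations without a priori estimates]
{Cardy's formula on mesoscopic triangulations without a priori estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Beffara's theorem that critical site
  percolation on a finely subdivided periodic triangulation satisfies
  Cardy's formula, up to a real-linear map. The proof rests on one
  inequality, valid on every triangulated disc, and uses no
  Russo--Seymour--Welsh estimate. It removes both hypotheses of the
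  original statement: the box-crossing assumption and the polynomial
  relation between the two scales of the lattice.
\end{abstract}

\maketitle

\section*{Introduction}

At a continuous phase transition, a lattice model is expected to lose
most traces of its lattice at large distances, and in the plane to
become conformally invariant. Proofs of such statements usually combine
an exact identity with \emph{a priori} estimates that allow one to pass
to the limit. This note concerns percolation on a family of lattices
introduced by Beffara~\cite{meso}, for which the exact identities turn
out to be enough.

\subsection{Percolation}

Color the vertices of a planar triangulation black or white by
independent fair coin tosses. Let $\Omega$ be a bounded Jordan domain
with distinct boundary points $a,b,c,d$ in counterclockwise order. The
\emph{quadrilateral} $(\Omega,a,b,c,d)$ is \emph{crossed} if
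$\overline\Omega$ contains a curve from the arc $ab$ to the arc $cd$
which runs along edges with two black endpoints. The convention chosen
at the boundary does not affect the results
(see Section~\ref{sec:end}).

\subsection{Cardy's formula}

Put $\tau=e^{2\pi i/3}$. Let $\varphi$ be the conformal map from
$\Omega$ onto the triangle $\Delta$ with vertices $1,\tau,\tau^2$ that
sends $a,b,c$ to these vertices. In Carleson's form, the value predicted
by Cardy~\cite{cardy} for the crossing probability is
\[
  \mathfrak f(\Omega,a,b,c,d)
  :=\frac{|\varphi(d)-\varphi(c)|}{|\varphi(a)-\varphi(c)|}.
\]

\begin{theorem}[Smirnov~\cite{smirnov}]\label{thm:smirnov}
  On the equilateral triangular lattice, the probability that
  $(\Omega,a,b,c,d)$ is crossed tends to $\mathfrak f(\Omega,a,b,c,d)$
  as the mesh tends to $0$.
\end{theorem}

The proof was shortened by Beffara~\cite{easy}, and again by
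Khristoforov and Smirnov~\cite{KS}, whose observable is exactly discrete
holomorphic. In all three versions, Russo--Seymour--Welsh (RSW)
estimates make the observable equicontinuous, and its subsequential
limits are then identified.

\subsection{Universality}

On other periodic lattices the same limit is expected, after a linear
change of coordinates. Let $\cT$ be a simple, locally finite, doubly
periodic triangulation of the plane. We call the faces of $\delta\cT$
\emph{cells}. Cutting each cell into $N^2$ triangles, in the pattern of
the triangular lattice, gives the \emph{mesoscopic} triangulation
$\cT_{\delta,N}$.

Beffara~\cite[Theorem~2]{meso} extended Theorem~\ref{thm:smirnov} to
$\cT_{\delta,N}$ under two hypotheses. The first is that box-crossing
probabilities are bounded away from $0$ and $1$, uniformly in $\delta$
and $N$; it provides equicontinuity. The second is that $N>\delta^{-c}$
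for a suitable $c>0$; it makes the discrete contour integrals of the
observable small.

\subsection{Statement of the result}

Neither hypothesis is needed.

\begin{theorem}\label{thm:main}
  There is an orientation-preserving real-linear map $A$, depending only
  on the embedded triangulation $\cT$, such that for every quadrilateral
  \[
    P\big[(\Omega,a,b,c,d)\text{ is crossed in }\cT_{\delta,N}\big]
    \longrightarrow \mathfrak f(A\Omega,Aa,Ab,Ac,Ad)
  \]
  as $\delta\to0$ and $N\to\infty$, at arbitrary relative speeds.
\end{theorem}

This contains the main theorem of~\cite{meso}, with the same linear map
and any $c>0$. As in that paper, the scaling limit is understood through
crossing probabilities. Theorem~\ref{thm:smirnov} is not used; it is
recovered when $\cT$ is the triangular lattice.

Let $u$ be a complex function on the vertices. Its \emph{defect} on a
face $t$ with vertices $v_0,v_1,v_2$, in counterclockwise order, is
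\[
  u[t]:=u(v_0)+\tau u(v_1)+\tau^2u(v_2).
\]
The modulus $|u[t]|$ does not depend on the choice of $v_0$. On any
triangulated disc, crossing probabilities define three boundary measures
$\mu_0,\mu_1,\mu_2$, and we show that
\[
  \Big|\sum_j\tau^j\int u\,d\mu_j\Big|^2\le\sum_t|u[t]|^2 .
\]
When $u$ is a polynomial in the natural conformal coordinate of
$\cT_{\delta,N}$, the right-hand side tends to $0$ as $N\to\infty$,
uniformly in $\delta$. The resulting moment relations determine the
limits of the $\mu_j$. Since only probability measures have to converge,
no equicontinuity is required.

Several ingredients come from earlier work. The conformal coordinate,
and the estimation of defects by a Taylor expansion, are
from~\cite{meso}. The observable and its boundary values are
from~\cite{KS}. The orthogonality relation of Lemma~\ref{lem:orth} is
from the recent preprint~\cite[Section~2.1]{voronoi}, where it starts a
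much longer argument for Voronoi percolation. So are the Hilbert space
in which it holds, its use through Bessel's inequality, and the idea of
closing a disc with an exterior triangle. We prove all of these facts
below. What we add is the inequality above, and the passage from it to
Cardy's formula through boundary measures alone. The only results
quoted are classical theorems of complex analysis and plane topology.

\subsection{Plan of the article}

Section~\ref{sec:surface} constructs $A$ and bounds the defects of
holomorphic functions. Section~\ref{sec:discs} proves the inequality,
and Section~\ref{sec:meso} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:remarks} comments on the cases where one of the two
scales is fixed. The appendix characterizes Cardy's formula by moments.

\section{The Riemann surface of a triangulation}\label{sec:surface}

\subsection{Uniformization}

Identify each face of $\cT$ with a unit equilateral triangle, preserving
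orientation, compatibly along edges and with the periods. For straight
edges we use affine maps. Subdivisions are always made in these
coordinates. They give the plane a complex structure: charts across
edges are obtained by unfolding, and the chart at a vertex of degree $q$
is $w^{6/q}$, where $w$ is the flat coordinate centered there.

The quotient by the period lattice $\Lambda$ is a compact Riemann
surface of genus one, hence is isomorphic to $\C/\Lambda'$ for some
lattice $\Lambda'$. The isomorphism lifts to an orientation-preserving
homeomorphism $\Phi:\C\to\C$, holomorphic in the above charts, with
\[
  \Phi(z+\lambda)=\Phi(z)+A\lambda\qquad(\lambda\in\Lambda)
\]
for an orientation-preserving real-linear map $A$. This is the map of
Theorem~\ref{thm:main}. Since $\Phi-A$ is periodic, it is bounded.
Therefore
\begin{equation}\label{eq:Phi}
  \Phi_\delta(z):=\delta\,\Phi(z/\delta)=Az+O(\delta),
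  \qquad\text{uniformly in }z.
\end{equation}

\subsection{Subdivisions}

Let $T$ be a closed unit equilateral triangle, and let $\widetilde T$ be
the closed triangle of side $2$ whose sides have the corners of $T$ as
midpoints. Throughout, $K$ denotes constants independent of $\delta$
and $N$.

\begin{lemma}\label{lem:cell}
  Let $u$ be continuous on $\widetilde T$ and holomorphic in its
  interior, with $|u(x)-u(y)|\le\omega(|x-y|)$ for a nondecreasing
  function $\omega$. If $T$ is cut into $N^2$ equilateral faces $t$,
  then, for an absolute constant $K$,
  \[
    \sum_{t\subset T}|u[t]|^2\le K\sum_{k=1}^Nk^{-3}\,\omega(k/N)^2 .
  \]
\end{lemma}

\begin{proof}
  Write the vertices of $t$ as $x+h\tau^m$, with $|h|=1/(\sqrt3N)$. Let
  $r$ be the distance from $x$ to the nearest corner of $T$, and put
  $k=\lceil Nr\rceil$. Each value of $k$ occurs for $O(k)$ faces, so it
  suffices to show that $|u[t]|\le Kk^{-2}\omega(k/N)$.

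  If $Nr<3$, this follows from $|u[t]|\le2\omega(1/N)$. Otherwise put
  $R=r/2$, so that $|h|/R\le1/2$. The point $x$ is at distance at least
  $r\sqrt3/2>R$ from $\partial\widetilde T$, so the Taylor coefficients
  of $u$ at $x$ satisfy $|u_n|\le\omega(R)R^{-n}$ for $n\ge1$. Hence
  \[
    |u[t]|=\Big|3\sum_{n\equiv2\ (\mathrm{mod}\ 3)}u_nh^n\Big|
    \le6\,\omega(R)\frac{|h|^2}{R^2}=\frac{8\,\omega(R)}{(Nr)^2}.
    \qedhere
  \]
\end{proof}

Unfolding a face of $\cT$ together with its three neighbors turns $\Phi$
into a function on $\widetilde T$ of the kind considered in the lemma.
Up to additive constants only finitely many functions arise, so they
have a common bounded modulus of continuity $\omega$, with
$\omega(0+)=0$. By dominated convergence,
\[
  \eta_N:=\sum_{k=1}^Nk^{-3}\,\omega(k/N)^2\longrightarrow0
  \qquad(N\to\infty).
\]

Now fix a polynomial $g$ and a bounded set $B$, and let $\delta\le1$.
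There are $O(\delta^{-2})$ cells meeting $B$. Since $g$ is Lipschitz on
bounded sets, $g\circ\Phi_\delta$ has modulus of continuity
$K\delta\omega$ on the unfolding of each of them. Summing
Lemma~\ref{lem:cell} over these cells, the powers of $\delta$ cancel:
\begin{equation}\label{eq:defects}
  \sum_{t\subset B}\big|(g\circ\Phi_\delta)[t]\big|^2\le K\eta_N .
\end{equation}
Here $t$ ranges over faces of $\cT_{\delta,N}$, and $K$ depends only on
$\cT$, $g$ and $B$.

\section{Arbitrary triangulations}\label{sec:discs}

\subsection{Setup and notation}

A \emph{disc} is a finite simplicial complex $D$, drawn in the plane and
homeomorphic to a closed disc. Its geometry plays no role in this
section. Only its interior vertices are colored at random. Two boundary
vertices are \emph{joined} if they are the ends of a path whose other
vertices, if any, are interior and black. Two sets are joined if a
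vertex of one is joined to a vertex of the other. For boundary edges $e$
and $e'$, let $(ee')$ be the set of boundary vertices met when going
counterclockwise from the midpoint of $e$ to that of $e'$. It is empty
if $e=e'$.

Mark three distinct boundary edges $a_0,a_1,a_2$ in counterclockwise
order, with indices modulo $3$, and put $I_j=(a_ja_{j+1})$. Let $\mu_j$
be the law of the first vertex of $I_j$ that is joined to $I_{j+1}$.
Such a vertex exists, because the two ends of $a_{j+1}$ are joined. For
a boundary edge $e$ between $a_j$ and $a_{j+1}$,
\begin{equation}\label{eq:mu}
  \mu_j\big((a_je)\big)=P\big[(a_je)\text{ is joined to }I_{j+1}\big].
\end{equation}

\begin{proposition}\label{prop:ineq}
  For every complex function $u$ on the vertices of $D$,
  \[
    \Big|\sum_{j=0}^2\tau^j\int u\,d\mu_j\Big|^2
    \le\sum_{t\text{ face of }D}|u[t]|^2 .
  \]
\end{proposition}

\subsection{The observable}

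Let $\Gamma_0$ be the connected plane graph whose \emph{nodes} are the
faces and the edges of $D$, with a \emph{link} from each face to each of
its three sides. For a set $\xi$ of links, let $\partial\xi$ be the set
of nodes of odd degree in $\xi$. In any connected graph, the link sets
for which $\partial\xi$ is a given set of even size form a coset of the
cycle space. Their number is therefore always
$2^{\#\mathrm{links}-\#\mathrm{nodes}+1}$.

Given an edge $e$ of $D$, choose $\xi$ uniformly among the link sets of
$\Gamma_0$ with $\partial\xi=\{a_0,a_1,a_2\}\triangle\{e\}$. All degrees
in $\xi$ are at most $2$. So $\xi$ is a disjoint union of cycles, a path
from $e$ to a marked edge $a_J$ (a single node if $e$ is marked), and a
path between the other two marked edges. The observable of~\cite{KS} is
\[
  F(e):=E[\tau^J].
\]

\begin{lemma}\label{lem:boundary}
  For every boundary edge $e$ from $a_j$ to $a_{j+1}$, both included,
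  \[
    F(e)=\tau^j+(\tau^{j+1}-\tau^j)\,\mu_j\big((a_je)\big).
  \]
\end{lemma}

\begin{proof}
  This is clear if $e$ is marked. Otherwise color $(a_je)$ and $I_{j+1}$
  black, and the other two boundary arcs white. Given a coloring of the
  interior vertices, let $\xi$ consist of the links incident to
  bichromatic edges. Then $\partial\xi=\{a_0,a_1,a_2,e\}$. Conversely,
  any such $\xi$ prescribes an even number of bichromatic edges around
  each face, and so comes from a unique coloring, $D$ being simply
  connected. Thus $\xi$ is uniform.

  By planarity, $J$ is $j$ or $j+1$. If $J=j+1$, the black ends of the
  edges visited by the path from $e$ form a walk between the two black
  arcs, which are therefore joined. If $J=j$, the white ends form a walk
  between the two white arcs, and the black arcs are not joined. Now
  use~\eqref{eq:mu}.
\end{proof}

\subsection{Orthogonality}

Form a plane graph $\Gamma$ by adding to $\Gamma_0$ a node $o$ outside
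$D$, linked to $a_0,a_1,a_2$. Call $o$ and the faces of $D$ \emph{hubs}.
List the three neighbors of a hub $t$ counterclockwise as
$e_0(t),e_1(t),e_2(t)$. For $o$ we take $e_m(o)=a_{-m}$. Write $P_X$ and
$E_X$ for the uniform law on the link sets of $\Gamma$ with
$\partial\xi=X$, and for its expectation.

For a simple cycle $L$ of $\Gamma$, put $w(L)=P_\emptyset[L\subset\xi]$,
and let $\Gamma\setminus L$ be the graph left after deleting the nodes
of $L$. Edge nodes have degree at most $2$. Hence a hub $x$ off $L$ has
all three neighbors off $L$, while a hub $x$ on $L$ has exactly one,
which we denote by $x^L$. For any node $x$ off $L$ put $x^L=x$.

Let $x\ne y$ be nodes, each of which is off $L$ or is a hub. Then
\begin{equation}\label{eq:count}
  P_{\{x,y\}}[L\subset\xi]
  =w(L)\,\one\{x^L\text{ and }y^L\text{ are connected in }
  \Gamma\setminus L\}.
\end{equation}
Indeed, a set $\xi\supset L$ with $\partial\xi=\{x,y\}$ consists of $L$,
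the link $xx^L$ if $x$ is on $L$, the link $yy^L$ if $y$ is on $L$, and
an arbitrary link set $\xi'$ of $\Gamma\setminus L$ with
$\partial\xi'=\{x^L\}\triangle\{y^L\}$. Such sets $\xi'$ exist exactly
when $x^L$ and $y^L$ are connected in $\Gamma\setminus L$. They are then
as numerous as those with $\partial\xi'=\emptyset$, which are the ones
counted by $w(L)$.

Consider complex functions of a pair $(L,C)$, where $L$ is a simple
cycle and $C$ is a component of $\Gamma\setminus L$, with the scalar
product
\[
  \langle Y,Y'\rangle=\sum_{(L,C)}w(L)\,Y(L,C)\overline{Y'(L,C)}.
\]
For an edge $e$ and a hub $t$, define
\[
  H_e(L,C)=\one\{e\in C\},\qquad Z_t=\sum_{m=0}^2\tau^mH_{e_m(t)} .
\]
If $t$ is off $L$, its neighbors lie in a single component, so
$Z_t(L,C)=0$. If $t$ is on $L$, define $m(t,L)$ by
$t^L=e_{m(t,L)}(t)$. Then
\begin{equation}\label{eq:Z}
  Z_t(L,C)=\tau^{m(t,L)}\,\one\{t^L\in C\}.
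\end{equation}

\begin{lemma}\label{lem:orth}
  The vectors $Z_t$ are pairwise orthogonal, and $\|Z_t\|^2\le3/4$.
  Moreover $F(e)=4\langle H_e,Z_o\rangle$ for every edge $e$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:Z}, $\|Z_t\|^2$ is the $P_\emptyset$-probability that
  $\xi$ visits $t$. The trace of $\xi$ on the three links at $t$ is
  uniform on a subgroup of the four even subsets, so this probability is
  at most $3/4$.

  For distinct hubs $t,t'$, formulas \eqref{eq:Z} and~\eqref{eq:count}
  give
  \[
    \langle Z_t,Z_{t'}\rangle
    =E_{\{t,t'\}}\sum_{L\subset\xi,\ L\ni t,t'}\tau^{m(t,L)-m(t',L)} .
  \]
  Suppose the inner sum is not empty. Then $t$ and $t'$ have degree $3$
  in $\xi$, and all other nodes have degree $0$ or $2$. The component of
  $t$ thus consists of three internally disjoint paths from $t$ to $t'$.
  By planarity their cyclic orders at the two ends are opposite: for
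  some $s$, the path leaving through $e_m(t)$ arrives through
  $e_{s-m}(t')$. Each cycle $L$ omits one of the three paths, so the
  inner sum equals $\sum_m\tau^{2m-s}=0$.

  In the same way, since $\overline{Z_o}=\sum_j\tau^jH_{a_j}$,
  \[
    \langle H_e,Z_o\rangle
    =E_{\{o,e\}}\sum_{L\subset\xi,\ L\ni o}\tau^{j(L)},
    \qquad\text{where }o^L=a_{j(L)} .
  \]
  (Cycles through $e$ contribute to neither side.) Only sets $\xi$
  containing all three links at $o$ contribute. Deleting these links
  maps them bijectively onto the link sets of $\Gamma_0$ that define
  $F(e)$. They have total probability $1/4$, because $\Gamma$ has three
  more links and one more node than $\Gamma_0$. Each contains exactly
  one cycle through $o$, and for this cycle $j(L)=J$.
\end{proof}

\subsection{The contour sum}

\begin{proof}[Proof of Proposition~\ref{prop:ineq}]
  Let $t$ be a face, with sides $e_m=e_m(t)$. By Lemma~\ref{lem:orth},
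  $\sum_m\tau^mF(e_m)=4\langle Z_t,Z_o\rangle=0$. Fourier inversion on
  $\mathbb Z/3\mathbb Z$ then gives
  \[
    F(e_m)=\alpha_t+\beta_t\tau^m,\qquad
    \beta_t=\tfrac13\sum_m\tau^{-m}F(e_m)
    =\tfrac43\langle\overline{Z_t},Z_o\rangle,
  \]
  for some $\alpha_t\in\C$. The conjugate vectors $\overline{Z_t}$ are
  also pairwise orthogonal, with squared norms at most $3/4$. By
  Bessel's inequality,
  \begin{equation}\label{eq:energy}
    \sum_t|\beta_t|^2\le\tfrac{16}9\cdot\tfrac34\,\|Z_o\|^2\le1 .
  \end{equation}

  Let $v_m$ be the vertex of $t$ opposite to $e_m$. The sum of $F\,du$
  around $t$ is
  \[
    \sum_mF(e_m)\big(u(v_{m+2})-u(v_{m+1})\big)
    =(\tau-\tau^2)\,\beta_t\,u[t].
  \]
  Add these identities over all faces. Interior edges cancel, leaving
  the sum of $F\,du$ around $\partial D$. By Lemma~\ref{lem:boundary},
  $F$ jumps by $(\tau-1)\tau^j\mu_j(\{v\})$ at a vertex $v\in I_j$.
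  Summation by parts around $\partial D$ therefore yields
  \[
    (1-\tau)\sum_j\tau^j\int u\,d\mu_j
    =(\tau-\tau^2)\sum_t\beta_t\,u[t].
  \]
  Since $|1-\tau|=|\tau-\tau^2|$, the Cauchy--Schwarz inequality
  and~\eqref{eq:energy} finish the proof.
\end{proof}

\section{Mesoscopic triangulations}\label{sec:meso}

\subsection{Discrete domains}

Fix sequences $\delta_n\to0$ and $N_n\to\infty$. Let $D_n$ be discs made
of faces of $\cT_{\delta_n,N_n}$, each with four boundary edges
$a',b',c',d'$ in counterclockwise order. Say that $D_n$ is
\emph{crossed} if $(a'b')$ is joined to $(c'd')$. Say that the $D_n$
\emph{approximate} $(\Omega,a,b,c,d)$ if each of their four boundary
arcs lies within distance $o(1)$ of the corresponding closed arc of
$\partial\Omega$.

Such discs always exist. Follow $\partial\Omega$ by a closed lattice
path at distance $o(1)$, and erase small loops to obtain a simple cycle.

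\subsection{Identification of the limit}\label{sec:limit}

\begin{proposition}\label{prop:limit}
  If the $D_n$ approximate $(\Omega,a,b,c,d)$, then the probability that
  $D_n$ is crossed tends to $\mathfrak f(A\Omega,Aa,Ab,Ac,Ad)$.
\end{proposition}

\begin{proof}
  Let $\mu^n_j$ be the boundary measures of $D_n$ with
  $(a_0,a_1,a_2)=(a',b',c')$. The $D_n$ stay in a bounded set. For every
  polynomial $g$, Proposition~\ref{prop:ineq} and~\eqref{eq:defects}
  give
  \[
    \Big|\sum_j\tau^j\int g\circ\Phi_{\delta_n}\,d\mu^n_j\Big|^2
    \le K\eta_{N_n}\longrightarrow0 .
  \]
  Let $(\nu_0,\nu_1,\nu_2)$ be a subsequential weak limit of the images
  of $(\mu_0^n,\mu_1^n,\mu_2^n)$ under $A$. These are probability
  measures on the closed arcs $A(ab)$, $A(bc)$, $A(ca)$.
  By~\eqref{eq:Phi} they satisfy $\sum_j\tau^j\int g\,d\nu_j=0$ for
  every polynomial $g$. Proposition~\ref{prop:moments} in the appendix
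  identifies them: $\nu_j$ is the pullback $\lambda_j$ of the uniform
  law on $[\tau^j,\tau^{j+1}]$ under the conformal map
  $A\Omega\to\Delta$. In particular the whole sequence converges.

  By~\eqref{eq:mu}, the crossing probability is
  $p_n=\mu_2^n((c'd'))$. Weak convergence gives
  \[
    \limsup p_n\le\lambda_2(A(cd)),\qquad
    \limsup\,(1-p_n)\le\lambda_2(A(da)).
  \]
  The two bounds add up to $1$, and the first is
  $\mathfrak f(A\Omega,Aa,Ab,Ac,Ad)$.
\end{proof}

\subsection{End of the proof}\label{sec:end}

It remains to compare crossings of $\Omega$ with crossings of discs. We
use the usual sandwich in a Schoenflies chart, as in~\cite{voronoi}. By
the Schoenflies theorem, there is a homeomorphism of the plane taking
$[-1,1]^2$ to $\overline\Omega$, and the vertical sides to $ab$ and
$cd$. For $|\varepsilon|<1$, let the discs $D_n^\varepsilon$ approximate
the image of the rectangle
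$(-1-\varepsilon,1+\varepsilon)\times(-1+\varepsilon,1-\varepsilon)$,
marked at its corners. For fixed $\varepsilon>0$ and large $n$,
\[
  D_n^{\varepsilon}\text{ is crossed}\ \Longrightarrow\
  \Omega\text{ is crossed}\ \Longrightarrow\
  D_n^{-\varepsilon}\text{ is crossed}.
\]
Indeed, in the chart, a crossing of $D_n^\varepsilon$ traverses the
square horizontally, with its first and last edges outside the square.
If $D_n^{-\varepsilon}$ is not crossed, the proof of
Lemma~\ref{lem:boundary} provides a white path that traverses the square
vertically, and this prevents a crossing of $\Omega$.

Let $\varepsilon_n\to0$ so slowly that these implications persist and
that both sequences $D_n^{\pm\varepsilon_n}$ approximate
$(\Omega,a,b,c,d)$. Proposition~\ref{prop:limit}, applied to each of
them, proves Theorem~\ref{thm:main}. A definition of crossings that
differs from ours only within $o(1)$ of $\partial\Omega$ is squeezed in
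the same way. \qed

\section{Concluding remarks}\label{sec:remarks}

The proof also gives the macroscopic result~\cite[Theorem~3]{meso}.
There $G$ is a fixed disc with four marked boundary vertices, and all
vertices of its $N$-th subdivision are colored. The limit is Cardy's
value for the rectangle onto which the equilateral surface of $G$ is
mapped conformally, by a map $\Psi$ taking the marks to the corners.

To make all colored vertices interior, attach a triangle to each
boundary edge, and then one at each boundary vertex to fill the gap.
Mark the outer edges of the triangles added at the four marked vertices.
Give each new vertex the value of $\Psi$ at one end of its edge, and
take $u=g\circ\Psi$. Lemma~\ref{lem:cell} applies to each face of $G$,
with Schwarz reflection extending $\Psi$ across boundary edges. The new
faces contribute at most a constant times the sum of the squared
increments of $\Psi$ along the boundary. This tends to $0$, because the
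increments are uniformly small and their moduli add up to the perimeter
of the rectangle. The argument of Section~\ref{sec:limit} now applies,
with $\Psi$ in place of both $\Phi_\delta$ and $A$.

In~\cite{meso} the error terms are bounded one at a time by arm
probabilities. Summing them over the cells costs a negative power of
$\delta$, which a power of $N$ must compensate. The
bound~\eqref{eq:energy} lets us sum squares instead, and the sum of
squared defects is scale invariant. This is why the two scales decouple.
For fixed $N$ that sum need not tend to $0$, so the argument does not
prove universality for $\cT$ itself.

\appendix

\section{A moment characterization of Cardy's formula}

We use two classical theorems. A conformal map between Jordan domains
extends to a homeomorphism of their closures
(Carath\'eodory; see~\cite[Chapter~2]{pommerenke}). A function that is
continuous on the closure of a bounded Jordan domain, and holomorphic
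inside, is a uniform limit of polynomials (Walsh; this is a case of
Mergelyan's theorem~\cite[Theorem~20.5]{rudin}).

Let $U$ be a bounded Jordan domain with boundary points $z_0,z_1,z_2$ in
counterclockwise order, and let $\gamma_j$ be the closed arc from $z_j$
to $z_{j+1}$. Let $\varphi:U\to\Delta$ be conformal with
$\varphi(z_j)=\tau^j$, and let $\lambda_j$ be the pullback under
$\varphi$ of the uniform law on $[\tau^j,\tau^{j+1}]$.

\begin{proposition}\label{prop:moments}
  Let $\nu_j$ be a probability measure on $\gamma_j$, for $j=0,1,2$. If
  $\sum_j\tau^j\int g\,d\nu_j=0$ for every polynomial $g$, then
  $\nu_j=\lambda_j$ for all $j$.
\end{proposition}

\begin{proof}
  By approximation, the hypothesis holds for every $g$ continuous on
  $\overline U$ and holomorphic in $U$. The $\lambda_j$ have the same
  property, since by Cauchy's theorem
  \[
    (\tau-1)\sum_j\tau^j\int g\,d\lambda_j
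    =\oint_{\partial\Delta}g(\varphi^{-1}(w))\,dw=0 .
  \]
  After a conformal map we may thus assume that $U$ is the unit disc.

  For $z$ in the interior of $\gamma_j$, let $[z_j,z]$ be the subarc
  from $z_j$ to $z$, and define
  \[
    f(z)=(\nu_j-\lambda_j)([z_j,z]),\qquad G(z)=\tau^jf(z).
  \]
  Each $\nu_j-\lambda_j$ has total mass zero, so Fubini's theorem gives,
  for $n\ge1$,
  \[
    \oint G(z)\,d(z^n)=-\sum_j\tau^j\int z^n\,d(\nu_j-\lambda_j)=0 .
  \]
  In other words, the bounded function $G$ has no Fourier coefficient of
  negative index. The same is then true of $G^3$. But $G^3=f^3$ is real,
  so it has none of positive index either. Hence $f$ is almost
  everywhere equal to a constant.

  Finally, $-\lambda_j([z_j,z])\le f(z)\le1-\lambda_j([z_j,z])$, and
  $\lambda_j$ has no atoms. Letting $z$ approach each end of $\gamma_j$
  shows that the constant is $0$. So $\nu_j$ and $\lambda_j$ have the
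  same distribution function.
\end{proof}

\end{document}
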